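\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,bm}

\newcommand{\pt}{p_{_T}}
\newcommand{\kv}{\bm{k}}
\newcommand{\vv}{\bm{v}}
\newcommand{\tv}{\bm{\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tmax}{\theta_{\rm max}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\aq}{\frac{\alpha_{\rm em}e_q^2}{2\pi}}

\title{A lower limit on inclusive prompt photon production in heavy-ion
collisions at RHIC and LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
A lower limit on the nuclear modification factor of inclusive prompt photons
is derived for a medium of arbitrary density profile. Photon emission by a
quark which rescatters and loses energy while the photon is being formed is
solved to all orders in opacity, the energy loss being treated as an arbitrary
classical process. For a massless quark the yield equals the electrostatic
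energy of a charged curve in the plane, whose length can only be reduced by
rescattering. If the energy loss starts at a time $\tau_0$, the yield
therefore cannot fall below that of the vacuum photons with relative
transverse momentum $k_\perp^2>2(1-z)\pt/(Ke^{\gamma_E}\tau_0)$. The optimal
constant is $K=4$, and $K=1/e$ remains valid with thermal masses and any loss
of coherence after $\tau_0$. Matched to the NLO direct cross section, this
gives a limit which depends neither on the fragmentation scale and scheme nor
on the non-perturbative fragmentation functions. In a leading-logarithmic
estimate, at most 20--40\% of the photons from quark fragmentation can be
quenched at RHIC and LHC, instead of the 80\% previously allowed for.
}

\begin{document}
\maketitle

\section{Introduction}

Prompt photons serve as a reference for jet quenching in nucleus--nucleus
($A$--$A$) collisions, since they leave the quark-gluon plasma without
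interacting. Their nuclear modification factor $R_{AA}^\gamma$ has been
computed at next-to-leading order (NLO) with nuclear parton distributions
(nPDFs)~\cite{AEPS,HEP}, and it can be used to cancel cold nuclear matter
effects in pion production~\cite{Jonas}. The LHC data on isolated photons show
little or no modification~\cite{CMS,ALICE}. Inclusive photons, however, also
come from the fragmentation of hard partons, and these do lose energy. To use
them as a reference one has to know how much suppression the medium can cause.

A common approach is to let the parton lose energy first and fragment
afterwards~\cite{Dumitru,Jeon,Arleo06}. In this spirit, Arleo, Eskola,
Paukkunen and Salgado~\cite{AEPS} estimated a lower limit on $R_{AA}^\gamma$
by dividing the fragmentation component by five, the largest suppression seen
for hadrons. They pointed out that the result is not a physical quantity,
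because the separation of this component depends on the fragmentation scale.
Zakharov~\cite{Zakharov04} had observed that gluons radiated after the photon
cannot suppress it, and modelled this by halving the path length in the gluon
suppression factor. He also showed that rescattering induces additional
photons. Bremsstrahlung and conversion photons have been studied in a range of
descriptions of the medium~\cite{Fries,Turbide,Vitev,Renk,Zhang}. These
calculations give the yield for a specified medium, and to our knowledge none
provides a bound valid for all of them. The difficulty is that emissions at
different times interfere. Radiation from the quenched quark can cancel part
of the amplitude emitted earlier, so that simply counting the early photons
does not prove anything.

In this paper we solve the emission problem with this interference included,
and minimize the yield over density profiles and energy loss histories
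(section~\ref{sec:quark}). The result is converted into a scale-independent
lower limit on the $A$--$A$ cross section in section~\ref{sec:AA}. We rely on
two known tools: the harmonic oscillator solution for an arbitrary density
profile~\cite{Arnold}, and the representation of a screened Coulomb medium as
a random set of Gaussian scatterers~\cite{Calvo}. Both were developed for an
emitter of fixed energy. What is new here is the solution for a changing
emitter, its relation to potential theory, and the bounds which follow. We
begin by specifying the framework and its assumptions.

\section{Theoretical framework}\label{sec:framework}

\subsection{Ingredients of the calculation}

Without a hot medium, the mid-rapidity photon spectrum reads~\cite{Aurenche}
\begin{equation}\label{eq:fact}
\frac{d\sigma^{0}_{AA}}{d\pt dy}=\frac{d\sigma^{\rm dir}_{AA}(M_F)}{d\pt dy}
+\sum_k\int\frac{dz}{z}\,\frac{d\sigma^k_{AA}}{dE\,dy}\bigg|_{E=\pt/z}
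D_{\gamma/k}(z,M_F),
\end{equation}
where the direct term and the cross sections $\sigma^k_{AA}$ for producing a
parton $k$ contain the nPDFs. Until section~\ref{sec:numbers} we count the
fragmentation functions (FFs) $D_{\gamma/k}$ as ${\cal O}(\alpha_{\rm em})$
and work at ${\cal O}(\alpha_{\rm em}\alpha_s^2)$, which includes the NLO
direct term and the Born production of quarks and antiquarks.

The medium acts on time scales much longer than $1/\pt$. Up to power
corrections it therefore modifies only the emission of photons at small angles
to an outgoing quark. Thermal photons, conversion photons and photons from
secondary quarks add to the yield, and we leave them out of a lower limit.
Photon absorption is of higher order in $\alpha_{\rm em}$.

Consider a massless quark created at $t=0$, with energy $E(t)$ and transverse
velocity $\vv(t)$ relative to its initial direction. It emits a photon of
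energy $\omega=\pt$ at a small angle $\tv$. We write $z(t)=\omega/E(t)$ and
$z=z(0)$. In light-cone perturbation theory the $q\gamma$ state exceeds the
quark in energy by $\omega(\tv-\vv)^2/[2(1-z(t))]$. The vertex is proportional
to $(\tv-\vv)/(1-z(t))$ when the photon and quark helicities have the same
sign, and to $\tv-\vv$ otherwise~\cite{LB}. In terms of the dimensionless
time $s$, the two amplitudes thus take the semiclassical form~\cite{BK}
\begin{equation}\label{eq:amp}
\bm A_\pm(\tv)=\int_0^\infty\! ds\,c_\pm(s)\,\big(\tv-\vv(s)\big)
\exp\Big[i\!\int_0^s\! ds'\,\big(\tv-\vv(s')\big)^2\Big],\qquad
ds=\frac{\omega\,dt}{2(1-z(t))},
\end{equation}
with the couplings
\begin{equation}\label{eq:c}
c_+=1,\qquad c_-=1-z(t).
\end{equation}
The photon spectrum is\footnote{The projection on a circular polarization adds
a term $\propto{\rm Im}(A_x^*A_y)$. It is odd under reflections and vanishes
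on average.}
\begin{equation}\label{eq:yield}
\omega\frac{dN}{d\omega}=\aq\,(\cN_++\cN_-),\qquad
\cN_\pm=\Big\langle\int\frac{d^2\theta}{\pi}\,|\bm A_\pm|^2\Big\rangle,
\end{equation}
where the average is over the medium. In vacuum $|\bm A_\pm|^2=c_\pm^2/\theta^2$,
and $c_+^2+c_-^2=zP(z)$ gives the splitting function $P(z)=[1+(1-z)^2]/z$.
At constant $E$, averaging Eq.~(\ref{eq:yield}) over the transverse kicks
yields the usual BDMPS-Z description of induced photon
emission~\cite{Zakharov96,BDMS,Zakharov04}.

The hard vertex makes $\cN_\pm$ logarithmically divergent at large angles. We
regulate it by a factor $e^{-\eps(\tv-\vv)^2}$ in the integrand of
Eq.~(\ref{eq:amp}) and let $\eps\to0$. Comparing
$\int d\theta^2e^{-2\eps\theta^2}/\theta^2$ with a sharp cut shows that this
is equivalent to $\theta<\tmax$, with
\begin{equation}\label{eq:reg}
\frac{1}{2\eps}=e^{\gamma_E}\tmax^2.
\end{equation}
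Terms which vanish with $\eps$ are omitted throughout.

\subsection{Multiple scattering and energy loss}\label{sec:medium}

We make two assumptions about the medium. The first is that the rate of kicks
with transverse momentum $\bm p$ is, at each time, a superposition of
Gaussians with positive weights. This includes the harmonic approximation as
a limit, as well as the Yukawa~\cite{GW} and hard thermal loop~\cite{AGZ}
kernels, since
\begin{equation}
\frac{1}{(p^2+m_D^2)^2}=\int_0^\infty\! d\lambda\,\lambda\,
e^{-\lambda m_D^2}e^{-\lambda p^2},\qquad
\frac{m_D^2}{p^2(p^2+m_D^2)}=\int_0^\infty\! d\lambda\,
\big(1-e^{-\lambda m_D^2}\big)e^{-\lambda p^2}.
\end{equation}
Following Ref.~\cite{Calvo}, we first draw the times and widths of the
scatterings and then the kicks themselves. After the first step the increments
of $\vv$ are independent isotropic Gaussians, with
\begin{equation}
\langle d\vv^2\rangle=q(s)\,ds,\qquad q(s)\ge0.
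\end{equation}
Here $q$ may contain delta functions, and it has a finite integral over any
finite interval. Its size and profile are arbitrary.

The second assumption is that all other effects can be described through the
function $E(t)$ and the couplings $c_\pm(s)$, which may be random and
correlated with the times and widths of the scatterings. We do not insist on
Eq.~(\ref{eq:c}) at late times. A thermal mass $m$ multiplies $c_\pm$ by
$\exp(i\int ds\,m^2/E^2)$, and a loss of coherence between the $q$ and
$q\gamma$ states adds a random phase. When $E$ approaches $\omega$, or when
the quark hadronizes, the emission is switched off in a way which we cannot
calculate. We therefore let each coupling be any function $c(s)$ which starts
from its vacuum value $c_0>0$, has a bounded derivative for $s>0$, and
vanishes at large $s$. As in quenching-weight calculations, the energy loss is
thus a classical process. Interference between photon and gluon emission is
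covered only to the extent that it can be absorbed in $c(s)$.

We call a pair $(q,c)$ a history. The regulator is removed at fixed history,
and from now on $\langle\dots\rangle$ is the average over the Gaussian kicks
alone. An inequality which holds for every history survives the remaining
average.

\section{Photon radiation off a quenched quark}\label{sec:quark}

\subsection{Solution to all orders in opacity}

We drop the helicity index, set $\kv=\tv-\vv(s)$, and use the scalar product
$(\bm f,\bm g)=\int d^2k\,\bm f^*\!\cdot\bm g/\pi$. Up to an overall phase, the
amplitude accumulated until time $s$ is
\begin{equation}\label{eq:psi}
\bm\psi(s)=\int_0^s ds_1\,c(s_1)\,U(s,s_1)\,\bm j,\qquad
\bm j=\kv\,e^{-\eps k^2},
\end{equation}
and $\cN=\langle\|\bm\psi(\infty)\|^2\rangle$. The operator $U$ multiplies by
$e^{-ik^2ds}$ between kicks and translates $\kv$ at each kick, so it is
unitary. Its average $\bar U$ is generated by $-ik^2+\frac14q\nabla_k^2$.
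Unitarity gives
\begin{equation}\label{eq:NG}
\cN=2\,\re\!\int_{s_1<s_2}\! ds_1ds_2\;c(s_1)\,c^*(s_2)\,G(s_2,s_1),\qquad
G=\big(\bm j,\bar U(s_2,s_1)\,\bm j\big).
\end{equation}

To find $\bar U$, consider the functions
\begin{equation}
\bm\phi_\eta(\kv)=\frac{\kv}{k^2}\big(1-e^{-\eta k^2}\big),\qquad\re\eta>0,
\end{equation}
whose Fourier transforms are proportional to $(\bm r/r^2)\,e^{-r^2/4\eta}$. On
a difference of two such functions, free evolution shifts each $\eta$ by
$i\,ds$, and diffusion shifts each $\beta\equiv1/\eta$ by $q\,ds$. Hence
$\bar U$ maps a difference into a difference, with
\begin{equation}\label{eq:ode}
\beta'=q-i\beta^2,\qquad\text{or equivalently}\qquad
\beta=-i\,\frac{y'}{y},\quad y''=i\,q\,y.
\end{equation}
Let $S(s,s_1)$ and $C(s,s_1)$ be the solutions $y$ with $S=C'=0$ and
$S'=C=1$ at $s=s_1$. They satisfy $CS'-SC'=1$ and $\partial_{s_1}S=-C$.

The property on which everything below rests is that $|y|$ is convex. Writing
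$y=|y|e^{i\chi}$, the real and imaginary parts of Eq.~(\ref{eq:ode}) are
\begin{equation}\label{eq:convex}
|y|''=|y|\,\chi'^2\ge0,\qquad\big(|y|^2\chi'\big)'=q\,|y|^2\ge0.
\end{equation}
In particular $|S(s_2,s_1)|\ge s_2-s_1$. For $\rho(s)\equiv|S(s,0)|$ and
$\beta_0(s)\equiv-iS'(s,0)/S(s,0)$ we obtain, in any medium,
\begin{equation}\label{eq:rho}
\rho\ge s,\qquad\rho'\ge1,\qquad\re\beta_0=\chi'\ge0.
\end{equation}

The source is $\bm j=\partial_\eta\bm\phi_\eta$ at $\eta=\eps$, which
corresponds to $y=S-i\eps C$. It evolves into
$(\partial\eta/\partial\eps)\,\kv\,e^{-\eta k^2}$, where $\eta=iy/y'$ and
$\partial\eta/\partial\eps=1/y'^2$. Therefore
\begin{equation}\label{eq:G}
G=\frac{\partial\eta/\partial\eps}{(\eps+\eta)^2}
=\big[\,iS+\eps(C+S')-i\eps^2C'\,\big]^{-2}.
\end{equation}
With $u=s_2-s_1$, the value without scattering is
$G_0=(2\eps+iu)^{-2}=-\partial_{s_1}\partial_{s_2}\ln(2\eps+iu)$. At small $u$
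and $\eps$, the bracket in Eq.~(\ref{eq:G}) equals
$(2\eps+iu)[1+{\cal O}(Q|2\eps+iu|)]$, where $Q=\int_{s_1}^{s_2}q\,ds$. Thus
$G-G_0={\cal O}(Q/u)$ is integrable uniformly in $\eps$, and it can be
replaced by its limit
\begin{equation}\label{eq:GG0}
G-G_0\;\to\;\frac1{u^2}-\frac1{S^2}
=-\partial_{s_1}\partial_{s_2}\ln\frac{S}{u}.
\end{equation}
The last step is the Wronskian identity used in Ref.~\cite{Arnold}.

Let us now take $c$ real, leaving complex couplings to
section~\ref{sec:phases}. Including the initial jump, we write
$dc=c_0[\delta(s)ds-d\mu(s)]$. Since $c$ vanishes at late times, $\mu$ has
total weight one, although it need not be positive. We integrate
Eq.~(\ref{eq:NG}) by parts in both times. There is no contribution from the
diagonal, where $\ln(S/u)$ and its first derivatives vanish. The terms in
$\ln u$ cancel between $G_0$ and $G-G_0$, and we are left with
\begin{equation}\label{eq:NS}
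\frac{\cN}{c_0^2}=\ln\frac1{2\eps}+2\int d\mu(s)\ln|S(s,0)|
-\iint d\mu(s)\,d\mu(s')\ln|S(s,s')|.
\end{equation}
This simplifies in terms of the complex function
\begin{equation}\label{eq:w}
w(s)=\int_s^\infty\frac{ds'}{S(s',0)^2},\qquad\text{for which}\qquad
S(s,s')=S(s,0)\,S(s',0)\,\big[w(s')-w(s)\big].
\end{equation}
Indeed, both sides of the second relation solve Eq.~(\ref{eq:ode}) in $s$ and
vanish at $s=s'$ with unit slope. The factors $S(s,0)$ then drop out of
Eq.~(\ref{eq:NS}), and
\begin{equation}\label{eq:main}
\boxed{\;\cN=c_0^2\Big[\ln\big(e^{\gamma_E}\tmax^2\big)+I(\mu)\Big],\qquad
I(\mu)=-\iint d\mu(s)\,d\mu(s')\,\ln\big|w(s)-w(s')\big|.\;}
\end{equation}

The quantity $I$ is the two-dimensional electrostatic energy of a unit charge
spread along the curve $w(s)$. This curve does not intersect itself, because
$S(s,s')\ne0$ for $s\ne s'$. Energy loss determines how the charge is
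distributed, and rescattering determines the shape of the curve. In vacuum
$w=1/s$, while in a medium Eq.~(\ref{eq:rho}) gives
\begin{equation}\label{eq:short}
|w'(s)|=\frac1{\rho(s)^2}\le\frac1{s^2}.
\end{equation}
Rescattering bends the curve and can only shorten it.

As a check, let $c$ be constant inside a medium of finite length and switch it
off much later. Equation~(\ref{eq:NS}) then gives the induced yield
$2c_0^2\ln|S'(\infty,0)|$, which is the known result~\cite{Arnold,Calvo}.

\subsection{Monotonic energy loss}

If a massless quark never gains energy and the switch-off is monotonic, then
$c$ is non-increasing and $\mu$ is a probability distribution.
Equation~(\ref{eq:short}) implies
\begin{equation}
|w(s)-w(s')|\le\Big|\frac1s-\frac1{s'}\Big|\le\frac1{\min(s,s')}.
\end{equation}
The first inequality shows that rescattering increases the yield for every
such energy loss history. To use the second, note that for two independent
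draws from $\mu$ the probability that $\min(s,s')$ exceeds a value $x$ is
$c(x)^2/c_0^2$. Hence
\begin{equation}\label{eq:mono}
\cN\ge\int_{2\eps}^\infty\frac{ds}{s}\,c(s)^2.
\end{equation}
Moreover $ds/dt$ grows with time, so that $ds/s\ge dt/t$. Summing over
helicities,
\begin{equation}\label{eq:mono2}
\omega\frac{dN}{d\omega}\ge\aq\int_{t_1}^\infty\frac{dt}{t}\,
\big[c_+^2(t)+c_-^2(t)\big],\qquad
t_1=\frac{2(1-z)}{e^{\gamma_E}\omega\,\tmax^2}.
\end{equation}

As long as Eq.~(\ref{eq:c}) applies, the bracket is $z(t)P(z(t))$. The
intuitive rule that a photon of formation time $t$ is emitted with the quark
energy at that time thus never overestimates the yield. Applying the final
quenching to the whole FF amounts to using the late-time value of the bracket
all the way down to $t_1\sim1/\pt$.

\subsection{Delayed energy loss}\label{sec:real}

Suppose next that the couplings keep their vacuum values until a time
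$\tau_0$, that is
\begin{equation}\label{eq:s0}
c(s)=c_0\quad\text{for}\quad s\le s_0=\frac{\omega\,\tau_0}{2(1-z)},
\end{equation}
and are arbitrary real functions afterwards. Rescattering is allowed at all
times, including $t<\tau_0$. The charge now lies on a smooth arc $\Gamma$,
part of $w([s_0,\infty))$. Let $\rho_0$ and $\rho_0'$ be the values of $\rho$
and $\rho'$ at $s_0$. By convexity, the length of the arc obeys
\begin{equation}\label{eq:length}
\ell\le\int_{s_0}^\infty\frac{ds}{[\rho_0+\rho_0'(s-s_0)]^2}
=\frac1{\rho_0\rho_0'}\le\frac1{s_0}.
\end{equation}

We use three classical facts of potential theory~\cite{Ransford,SaffTotik}.
\begin{itemize}
\item[(i)] A compact arc $\Gamma$ carries a positive unit charge $\mu_\Gamma$
whose potential is constant on $\Gamma$.
\item[(ii)] A compactly supported neutral charge of finite energy has
$I\ge0$.
\item[(iii)] On a segment of length $\ell$, the minimal energy of a unit
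charge is $\ln(4/\ell)$. It is reached by the density
$1/[\pi\sqrt{x(\ell-x)}]$.
\end{itemize}
By (i) and (ii), $I(\mu)=I(\mu_\Gamma)+I(\mu-\mu_\Gamma)\ge I(\mu_\Gamma)$.
Straightening the arc increases all distances, and so lowers the energy of the
positive charge $\mu_\Gamma$. Then (iii) gives $I(\mu)\ge\ln(4/\ell)$, and
\begin{equation}\label{eq:real}
\cN\ge c_0^2\ln\big(4\,e^{\gamma_E}\tmax^2\,\rho_0\rho_0'\big)
\ge c_0^2\ln\big(4\,e^{\gamma_E}\tmax^2\,s_0\big).
\end{equation}

The constant 4 is optimal among real couplings. By (iii), equality is
approached for $q=0$ and $c(s)\to(2c_0/\pi)\arcsin\sqrt{s_0/s}$ at $s>s_0$.
An abrupt end of the emission is far from optimal, since it concentrates the
charge and produces more radiation.

Note also that $c_+$ in Eq.~(\ref{eq:c}) does not depend on $E(t)$. For this
helicity, which dominates at large $z$, $\tau_0$ may be replaced by the time
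at which the decreasing quark energy comes close to $\omega$. Small early
losses do not affect its bound.

\subsection{Masses and loss of coherence}\label{sec:phases}

Finally we keep Eq.~(\ref{eq:s0}) and let $c$ be complex for $s>s_0$,
requiring only $|c|\le c_0$. This covers any mass, dephasing or damping after
$\tau_0$, provided the quark does not exceed its initial energy. We set
$c_0=1$ in the derivation.

Let $\bm W=\bm\psi(s_0)$ be the wave emitted before $s_0$, and let $\bm R$ be
the part of the final amplitude emitted later. Then
$\cN=\langle\|U\bm W+\bm R\|^2\rangle$, where $U=U(\infty,s_0)$ and $\bm R$ are
independent of $\bm W$. For any fixed wave $\bm W_1$, we subtract the
non-negative quantity $\langle\|U\bm W_1+\bm R\|^2\rangle$ and find
\begin{equation}\label{eq:compare}
\cN\ge\langle\|\bm W\|^2\rangle-\|\bm W_1\|^2
+2\,\re\!\int_{s_0}^\infty\! ds\,c^*(s)\,
\Big(\bm j,\bar U(s,s_0)\big[\langle\bm W\rangle-\bm W_1\big]\Big).
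\end{equation}

The first term follows from Eqs.~(\ref{eq:NG}) and (\ref{eq:GG0}) with $c=1$
on $[0,s_0]$, and equals $2\ln(\rho_0/2\eps)$. The mean wave is
$\langle\bm W\rangle=-i(\bm\phi_{\eta_0}-\bm\phi_\eps)$, where $\eta_0$ evolves
according to Eq.~(\ref{eq:ode}) from $\eta_0(0)=\eps$, so that
$1/\eta_0\to\beta_0$.\footnote{This expression solves the averaged
Eq.~(\ref{eq:psi}) with the source $(1+iq\eps^2)\bm j$ in place of $\bm j$.
Since $G={\cal O}(|2\eps+iu|^{-2})$, the difference contributes
${\cal O}(\eps)$ to Eq.~(\ref{eq:compare}).} We choose
$\bm W_1=-i(\bm\phi_{\eta_1}-\bm\phi_\eps)$, where $\beta_1=1/\eta_1$ starts
from
\begin{equation}
\beta_1(s_0)=\beta_0(s_0)+b,\qquad b>0,
\end{equation}
and also evolves according to Eq.~(\ref{eq:ode}). The remaining integrals are
elementary:
\begin{equation}
\|\bm W_1\|^2=\ln\frac{|\eps+\eta_1|^2}{4\eps\,\re\eta_1}
\to-\ln\big(4\eps\,\re\beta_1(s_0)\big),\qquad
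\big(\bm j,\bm\phi_{\eta_0}-\bm\phi_{\eta_1}\big)\to\beta_1-\beta_0.
\end{equation}
Using $|c|\le1$, and $\re\beta_1(s_0)\ge b$ from Eq.~(\ref{eq:rho}), we get
\begin{equation}\label{eq:step}
\cN\ge\ln\frac{b\,\rho_0^2}{\eps}-2\int_{s_0}^\infty ds\,|\beta_1-\beta_0|.
\end{equation}

Now $\beta_1=-iy_1'/y_1$, where $y_1=S(s_0,0)$ and
$y_1'=S'(s_0,0)+ibS(s_0,0)$ at $s_0$. Since $b$ is real, $|y_1|$ has the same
value and slope there as $\rho$. The constancy of the Wronskian and the
convexity (\ref{eq:convex}) give
\begin{equation}
|\beta_1-\beta_0|=\frac{b\,\rho_0^2}{\rho(s)\,|y_1(s)|}
\le\frac{b\,\rho_0^2}{[\rho_0+\rho_0'(s-s_0)]^2}.
\end{equation}
The integral in Eq.~(\ref{eq:step}) is thus at most $b\rho_0/\rho_0'$.
Choosing $b=\rho_0'/2\rho_0$ and restoring $c_0$,
\begin{equation}\label{eq:complex}
\cN\ge c_0^2\Big[\ln\big(e^{\gamma_E}\tmax^2\,\rho_0\rho_0'\big)-1\Big]
\ge c_0^2\ln\big(e^{-1}e^{\gamma_E}\tmax^2\,s_0\big).
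\end{equation}

The logarithm is the same as in Eq.~(\ref{eq:real}), with 4 replaced by $1/e$.
Some reduction is unavoidable. Take $q=0$ and a mass such that
$c=c_0e^{i(s-s_0)/s_0}$ for $s>s_0$, switched off adiabatically. Then
$\theta^2|\bm A|^2=c_0^2\,|1-e^{i\theta^2s_0}/(1+\theta^2s_0)|^2$, and
\begin{equation}
\frac{\cN}{c_0^2}-\ln\big(e^{\gamma_E}\tmax^2s_0\big)
=\gamma_E-1+2\int_0^\infty\frac{\cos x}{1+x}\,dx\simeq0.264.
\end{equation}
The best constant for complex couplings therefore lies between $1/e$ and
$1.31$. We have not determined it.

\section{Lower limit in heavy-ion collisions}\label{sec:AA}

\subsection{Inclusive prompt photon production}

Summing Eq.~(\ref{eq:real}) or (\ref{eq:complex}) over helicities, the number
of photons within an angle $\tmax$ of the initial quark direction satisfies
\begin{equation}\label{eq:kstar}
\frac{dN}{dz}\ge\aq\,P(z)\ln\frac{\pt^2\tmax^2}{k_*^2},\qquad
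k_*^2=\frac{2\,(1-z)\,\pt}{K\,e^{\gamma_E}\,\tau_0}.
\end{equation}
Here $K=4$ for real couplings and $K=1/e$ for complex ones. The right-hand
side is the vacuum yield of photons whose momentum transverse to the parent
quark, $k_\perp=\pt\theta$, exceeds $k_*$. It does not depend on the density,
size or expansion of the medium, nor on the amount of energy lost. If $\tau_0$
fluctuates, its geometric mean enters. Masses before $\tau_0$ have been
neglected, which requires $k_*$ to lie above hadronic scales. The value $K=4$
further requires $k_*$ to be large compared with the thermal masses.

To combine this with the direct term, we need the same yield in vacuum. In $d$
dimensions it is the integral of $P(z)-(2-d/2)z$ with the measure
$dk_\perp^2\,k_\perp^{d-6}$ up to $k_\perp=\pt\tmax$. Absorbing the pole in
the $\overline{\rm MS}$ FF gives the standard
expression (see e.g.~\cite{GloverMorgan})
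\begin{equation}\label{eq:msbar}
\frac{dN^{\rm vac}}{dz}=D_{\gamma/q}(z,M_F)
+\aq\Big[P(z)\ln\frac{\pt^2\tmax^2}{M_F^2}+z\Big].
\end{equation}
The second term, together with all emissions at larger angles, belongs to
$\sigma^{\rm dir}$. Replacing Eq.~(\ref{eq:msbar}) by the medium yield
(\ref{eq:kstar}), we arrive at
\begin{equation}\label{eq:floor}
\boxed{\;\frac{d\sigma_{AA}}{d\pt dy}\ge
\frac{d\sigma^{\rm dir}_{AA}(M_F)}{d\pt dy}
+\sum_{q,\bar q}\int\frac{dz}{z}\,\frac{d\sigma^q_{AA}}{dE\,dy}
\bigg|_{E=\pt/z}D^{\rm min}_{\gamma/q}(z,M_F),\;}
\end{equation}
up to power corrections, with
\begin{equation}\label{eq:Dmin}
D^{\rm min}_{\gamma/q}(z,M_F)=\aq\Big[P(z)
\ln\frac{K\,e^{\gamma_E}\,\tau_0\,M_F^2}{2\,(1-z)\,\pt}-z\Big].
\end{equation}
Dividing by the $p$--$p$ cross section, scaled as usual, gives the lower limit
on $R_{AA}^\gamma$. The right-hand side of Eq.~(\ref{eq:floor}) contains no
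non-perturbative FF, and it can be evaluated in an existing NLO program by
substituting Eq.~(\ref{eq:Dmin}).

\subsection{Scale dependence}

At this order the direct term changes with the fragmentation scale as
\begin{equation}
\frac{\partial\sigma^{\rm dir}_{AA}}{\partial\ln M_F^2}
=-\sum_{q,\bar q}\aq\;\sigma^q_{AA}\otimes P,
\end{equation}
where $\otimes$ is the convolution in Eq.~(\ref{eq:fact}). The derivative of
$D^{\rm min}$ cancels this exactly. A change of scheme likewise moves the same
finite term between $\sigma^{\rm dir}$ and $D^{\rm min}$, through
Eq.~(\ref{eq:msbar}). The limit (\ref{eq:floor}) is thus independent of both
choices. By contrast, dividing the FF by five leaves $4/5$ of the above
derivative uncancelled, and discarding the fragmentation component leaves all
of it.

\subsection{RHIC and LHC}\label{sec:numbers}

Let us finally estimate the size of the allowed suppression. Unlike the
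preceding inequalities, this step is a leading-logarithmic estimate. It uses
the additional, standard, assumption that QCD radiation formed before the
medium acts evolves as in vacuum~\cite{MTT,Caucal}.

For a parton spectrum $d\sigma/dE\propto E^{-n}$, the convolution picks out
the moment $D(n)=\int_0^1dz\,z^{n-1}D(z)$. The moment of Eq.~(\ref{eq:Dmin})
vanishes at $M_F=\mu_*$, where
\begin{equation}\label{eq:mustar}
\mu_*^2=\frac{2\,\xi_n\,\pt}{K\,e^{\gamma_E}\,\tau_0},\qquad
\ln\xi_n=\frac1{P(n)}\int_0^1dz\,z^{n-1}\big[P(z)\ln(1-z)+z\big].
\end{equation}
We take $n=7$ at RHIC and $n=5$ at the LHC, for which $\xi_7=0.186$ and
$\xi_5=0.250$. With $L=\ln(M_F^2/\Lambda^2)$ and $\alpha_s=4\pi/(b_0L)$, the
non-singlet evolution equation is~\cite{Owens}
\begin{equation}
\frac{dD(n)}{dL}=\aq P(n)-\frac{d_n}{L}\,D(n),\qquad
d_n=\frac{2C_F}{b_0}\Big[2\sum_{j=1}^n\frac1j-\frac32-\frac1{n(n+1)}\Big].
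\end{equation}
Its asymptotic solution is
$D^{\rm as}=(\alpha_{\rm em}e_q^2/2\pi)P(n)L/(1+d_n)$. The solution which
vanishes at $\mu_*$ is, at $M_F=\pt$,
\begin{equation}\label{eq:Delta}
D^{\rm min}=(1-\Delta_q)\,D^{\rm as},\qquad\Delta_q=r^{\,1+d_n},\qquad
r=\frac{\ln(\mu_*^2/\Lambda^2)}{\ln(\pt^2/\Lambda^2)}.
\end{equation}
Thus $\Delta_q$ is the largest fraction of the quark fragmentation component
which can be quenched.

The gluon FF has no source term at this accuracy, so it is proportional to the
difference of $(1-r^{1+d_\pm})/(1+d_\pm)$ between the two singlet eigenvalues
$d_\pm$. This gives
\begin{equation}\label{eq:Deltag}
\Delta_g=\frac{(1+d_+)\,r^{1+d_-}-(1+d_-)\,r^{1+d_+}}{d_+-d_-}.
\end{equation}
For four flavours, $b_0=25/3$, one has $(d_n,d_-,d_+)=(0.97,0.96,2.19)$ at
$n=5$ and $(1.17,1.17,2.68)$ at $n=7$. At these moments the gluon FF is only
3--5\% of the average quark FF. Equations~(\ref{eq:mustar})--(\ref{eq:Deltag})
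are evaluated in Table~\ref{tab:Delta}.

\begin{table}[h]
\begin{center}
\begin{tabular}{lcc|ccc|ccc}
 & & & \multicolumn{3}{c|}{$\tau_0=0.6$~fm}
     & \multicolumn{3}{c}{$\tau_0=0.2$~fm}\\
 & $\pt$ (GeV) & $K$ & $\mu_*^2$ (GeV$^2$) & $\Delta_q$ & $\Delta_g$
                     & $\mu_*^2$ (GeV$^2$) & $\Delta_q$ & $\Delta_g$\\ \hline
RHIC & 20  & $1/e$ & 3.7 & 0.21 & 0.42 & 11  & 0.34 & 0.60\\
LHC  & 100 & $1/e$ & 25  & 0.27 & 0.52 & 75  & 0.37 & 0.65\\
LHC  & 100 & 4     & 2.3 & 0.11 & 0.24 & 6.9 & 0.18 & 0.37
\end{tabular}
\end{center}
\caption{Largest quenched fraction of the quark and gluon fragmentation
components at leading-logarithmic accuracy, relative to the asymptotic FFs,
for $\Lambda=0.2$~GeV. The prescription of Ref.~\cite{AEPS} corresponds to
$\Delta_q=\Delta_g=0.8$.}
\label{tab:Delta}
\end{table}

The dependence on $\tau_0$ is mild. At very large $\pt$ one has $r\to1/2$, and
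$\Delta_q$ tends to $2^{-1-d_n}\simeq1/4$ for any $\tau_0$ and $K$. Let $F$ be
the share of fragmentation in the baseline at $M_F=\pt$, and $\Delta$ the
average of $\Delta_q$ and $\Delta_g$ weighted by their contributions to it.
In terms of the nPDF-only factor $R_{AA}^{\gamma,0}$,
\begin{equation}
R_{AA}^\gamma\gtrsim R_{AA}^{\gamma,0}\,(1-F\Delta).
\end{equation}
For instance, with $F=0.3$ and quark-dominated fragmentation at RHIC, the
medium can lower $R_{AA}^\gamma$ by 6--10\%, where a factor of five would
allow 24\%. If the true vacuum FF is $h$ times the asymptotic one, $\Delta$
becomes $1-(1-\Delta)/h$. This affects the baseline and the ratio, but not the
limit on the $A$--$A$ cross section itself.

\section{Summary}

The quenching of the fragmentation component limits the use of inclusive
prompt photons as a reference in $A$--$A$ collisions. We have computed the
photon yield of a quark which rescatters any number of times while following
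an arbitrary energy loss history. For a massless quark it is given by the
electrostatic energy (\ref{eq:main}). This shows that rescattering always
increases the yield when the energy loss is monotonic, and it gives the
optimal bound (\ref{eq:real}) when the loss starts at a time $\tau_0$. The
same logarithm survives thermal masses and dephasing, Eq.~(\ref{eq:complex}).

The resulting limit on the cross section, Eq.~(\ref{eq:floor}), is independent
of the fragmentation scale and scheme, and involves the medium only through
$\ln\tau_0$. A measurement below it could not be explained by making the
plasma denser or longer-lived. It would point to the initial state, to an
earlier onset of the energy loss, or to effects outside the assumptions of
section~\ref{sec:medium}.

The main such effect is the full quantum interference between photon and gluon
emission, which we have not treated. The numbers in Table~\ref{tab:Delta} are
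leading-logarithmic, and we have not evaluated Eq.~(\ref{eq:floor}) with
current nPDF sets. Isolated photons would need a separate analysis, because
the isolation cut is sensitive to where the lost energy goes.

\end{document}
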